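# Deterministic Minimum Steiner Cut by Deleting Terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li proved that a minimum Steiner cut of a weighted undirected graph can be found deterministically with polylogarithmically many maximum flow calls and near-linear additional time. We give a short, self-contained proof. The algorithm is a three-step loop that deletes terminals. It uses no graph decomposition, no cut-matching game, and no distinction between balanced and unbalanced cuts. The proof also gives more: for $k$ terminals and arbitrary nonnegative weights, $O(\log^2 k)$ calls and $O(m\log^2 k)$ additional time suffice.

## 1. Introduction

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and nonnegative weights. As usual, $n=O(m)$. Let $T\subseteq V$ be a set of $k\ge 2$ terminals. For $S\subseteq V$, let $c(S)$ be the total weight of the edges with exactly one end in $S$. We say that $S$ *splits* a set $U$ if both $U\cap S$ and $U\setminus S$ are nonempty. A *minimum Steiner cut* is a set that minimizes $c$ among the sets that split $T$.

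### Previous results

| Source | Type | Max-flow calls | Additional time |
|---|---|---|---|
| Classical | deterministic | $k-1$ | $O(km)$ |
| Li and Panigrahi [LP] | randomized | $O(\log^3 n)$ | $\tilde O(m)$ |
| Li and Panigrahi [LP] | deterministic | $(\log n)^{O(1/\epsilon^4)}$ | $O(m^{1+\epsilon})$ |
| Ding and Li [DL] | deterministic | $(\log n)^{O(1)}$ | $\tilde O(m)$ |
| This paper | deterministic | $O(\log^2 k)$ | $O(m\log^2 k)$ |

The bounds of [LP] and [DL] are stated for polynomially bounded weights. Deterministic Gomory–Hu tree algorithms [AKL+, PY] also solve the problem, but they rely on expander decompositions.

To our knowledge, [DL] contains the only previous proof of a deterministic reduction with polylogarithmic overhead. That proof starts from the strong-cluster decomposition of Henzinger, Li, Rao and Wang [HLRW] and refines it. It then uses the result in a cut-matching game, with trimming, to decompose the graph with respect to the terminals. As in [LP], the decomposition lets one discard terminals when the minimum cut is balanced. Unbalanced cuts are handled separately, using splitters and isolating cuts. All of this is repeated for each guess of the cut value.

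### What is new

**Theorem 1.** *A minimum Steiner cut can be found deterministically with*

- **(a)** *$O(\log^4 k)$ maximum flow calls and $O(m\log^4 k)$ additional time;*
- **(b)** *$O(\log^2 k)$ maximum flow calls and $O(m\log^2 k)$ additional time.*

*Every call is on an undirected weighted graph with at most $n+2$ vertices and $O(m)$ edges. The weights may be arbitrary nonnegative numbers, with arithmetic at unit cost. If the input weights are polynomially bounded integers, so are the weights in every call.*

Part (a) already contains the main theorem of [DL] at full strength. Its complete proof is in Sections 2–4. Part (b) runs the same algorithm with a smaller family of sets, constructed in Section 5.

The new ingredient is a rule that finds, with one maximum flow, a set of terminals that can safely be deleted (Lemma 4). A counting argument shows that trying the rule on a fixed family of sets, independent of the graph, always deletes many terminals (Lemma 5). These two lemmas replace the machinery described above, except for isolating cuts, which we reprove.

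The only facts we use without proof are the max-flow min-cut theorem, submodularity of cuts, Bertrand's postulate, and the bound on the number of roots of a polynomial.

### Credit for ideas

The isolating cut lemma is from [LP], and was found independently in [AKT]. The plan of shrinking the terminal set is also from [LP]. The set family in Lemma 3 is that of Kautz and Singleton [KS] and Nisan and Wigderson [NW].

Networks with capacitated source edges are standard. They appear in [DL], and Quanrud [Q] uses saturated terminal edges to certify terminals in approximate directed connectivity. Our threshold of one half echoes the half-degree contraction test of Padberg and Rinaldi [PR]. Packing disjoint balls around terminals is the classical argument on the dual side of the Lovász–Cherkassky multiflow theorem [Lo, Ch].

## 2. Two standard tools

First delete all edges of weight zero. If some connected component splits $T$, return it. Otherwise keep only the component containing $T$. From now on, $c(S)>0$ whenever $\emptyset\ne S\ne V$.

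We use symmetry, $c(S)=c(V\setminus S)$, and submodularity,
$$c(S\cap Y)+c(S\cup Y)\le c(S)+c(Y).$$
In particular, $c(S\cup Y)\le c(S)+c(Y)$. One maximum flow call and one search of the residual graph give a minimum $s$–$t$ cut. We write $\log$ for $\log_2$.

**Lemma 2 (isolating cuts [LP]).** *Let $U\subseteq V$ with $|U|\ge2$. A set $S$ minimizing $c(S)$ subject to $|S\cap U|=1$ can be found with $\lceil\log|U|\rceil+1$ maximum flow calls and $O(m)$ additional time per call.*

*Proof.* Number the vertices of $U$ from $0$ to $|U|-1$ in binary. For each bit position, compute a minimum cut between the vertices of $U$ with bit $0$ and those with bit $1$, by contracting them to $s$ and $t$. For $u\in U$, let $R_u$ be the intersection of the sides of these cuts that contain $u$. The sets $R_u$ are disjoint, and $R_u\cap U=\{u\}$.

Suppose $S\cap U=\{u\}$, and let $Y$ be one of the sides containing $u$. The sets $S\cup Y$ and $Y$ contain the same vertices of $U$, so $c(S\cup Y)\ge c(Y)$. Submodularity gives $c(S\cap Y)\le c(S)$. Intersecting with each such side in turn gives $c(S\cap R_u)\le c(S)$. It therefore suffices to minimize $c(S_u)$ subject to $u\in S_u\subseteq R_u$, for every $u$, and return the best result.

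One more call does this for all $u$ at once. Take the disjoint graphs $G[R_u]$ and a new vertex $t$. For each $u$ and each edge $xy$ with $x\in R_u$ and $y\notin R_u$, add an edge $xt$ of weight $w(xy)$. Contract $U$ to a vertex $s$. This graph has at most $2m$ edges. An $s$–$t$ cut in it is an independent choice of one set $S_u$ for each $u$, and its weight is $\sum_u c(S_u)$. So a minimum cut minimizes every term. ∎

For an integer $b\ge1$, an *$(L,b)$-design* is a list $A_1,\dots,A_L$ of subsets of $T$ such that

- every terminal lies in at least $3b$ of the sets, and
- any two distinct terminals lie together in at most $b$ of the sets.

**Lemma 3 ([KS, NW]).** *An $(L,b)$-design with $b=\lceil\log k\rceil$ and $L\le36b^2$ can be built in $O(k\log^2k)$ time.*

*Proof.* Choose a prime $p$ with $3b\le p\le 6b$. Number the terminals from $0$ to $k-1$. Let $P_u$ be the polynomial over $\mathbb F_p$ whose $b$ coefficients are the binary digits of $u$. Take the $p^2$ sets $\{u:P_u(\alpha)=\beta\}$, for $\alpha,\beta\in\mathbb F_p$. Each terminal lies in exactly $p$ of them. Two distinct polynomials of degree less than $b$ agree at fewer than $b$ points. ∎

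## 3. The algorithm

Fix an $(L,b)$-design $A_1,\dots,A_L$ and set $U\leftarrow T$.

> **While $|U|\ge 2$, perform the following round.**
>
> 1. Using Lemma 2, find a set $S$ minimizing $c(S)$ subject to $|S\cap U|=1$. Record $S$, and put $\tau=c(S)$.
>
> 2. For each $j=1,\dots,L$, put $U_j=A_j\cap U$ and find a set $X_j$ that minimizes
> $$c(X)+\frac{\tau}{2}\,|U_j\setminus X|\qquad\text{over all }X\subseteq V\text{ with }X\cap U\subseteq U_j. \tag{1}$$
> Put $D_j=U_j\setminus X_j$.
>
> 3. Choose $j$ with $|D_j|$ largest, and set $U\leftarrow U\setminus D_j$.
>
> **Return the recorded set with the smallest value of $c$.**

The graph never changes. A deleted terminal simply becomes an ordinary vertex.

Problem (1) takes one maximum flow call. Contract $U\setminus U_j$ to a sink $t$, or add an isolated sink if $U_j=U$. Join a new source $s$ to each vertex of $U_j$ by an undirected edge of weight $\tau/2$. The source sides of the $s$–$t$ cuts are exactly the sets $\{s\}\cup X$ with $X$ feasible in (1), and the weight of such a cut is the objective in (1).

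For intuition, note that a maximum flow saturates the edges from $s$ to $D_j$. So the deleted terminals can simultaneously send $\tau/2$ each to the surviving ones. Any two of them send more than a cut lighter than $\tau$ can carry.

## 4. Analysis

Both lemmas concern a single round, and $U$ denotes the terminal set at the start of that round. Note that $\tau>0$.

**Lemma 4 (deletion is safe).** *If $S$ splits $U$ and $c(S)<\tau$, then $S$ splits $U\setminus D_j$ for every $j$.*

*Proof.* Since $S$ meets $U$ and $c(S)<\tau$, the definition of $\tau$ gives $|S\cap U|\ge2$.

Suppose that $S\cap U\subseteq D_j$. Then $X_j\cup S$ is feasible in (1). Replacing $X_j$ by $X_j\cup S$ raises the first term by at most $c(S)<\tau$. It lowers the second term by $\frac\tau2|S\cap U|\ge\tau$. This contradicts the optimality of $X_j$.

Hence $S$ meets $U\setminus D_j$. The same argument applies to $V\setminus S$. ∎

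**Lemma 5 (many terminals are deleted).** $\sum_{j=1}^L|D_j|\ge b\,|U|$.

*Proof.* For each vertex $x\in V$, let $I(x)=\{j:x\in X_j\}$. Put
$$N=\sum_j|X_j\cap U|=\sum_{u\in U}|I(u)|.$$
Every terminal lies in at least $3b$ sets of the design, so
$$\sum_j|D_j|=\sum_j|U_j|-N\ge 3b|U|-N.$$
It therefore suffices to show $N\le 2b|U|$. This follows from the two inequalities
$$\tau\,\bigl(N-b|U|\bigr)\;\le\;\sum_j c(X_j)\;\le\;\frac\tau2\,N, \tag{2}$$
which we now prove.

*Upper bound.* Comparing $X_j$ with the empty set in (1) gives $c(X_j)\le\frac\tau2|X_j\cap U|$. Sum over $j$.

*Lower bound.* Let $d(x,y)=|I(x)\,\triangle\,I(y)|$, the number of indices $j$ for which $X_j$ separates $x$ from $y$. This is a Hamming distance, so it satisfies the triangle inequality. Also,
$$\sum_j c(X_j)=\sum_{xy\in E}w(xy)\,d(x,y).$$

For $u\in U$, put $r_u=\max\{0,\,|I(u)|-b\}$. Let $u,v\in U$ be distinct. Since $X_j\cap U\subseteq A_j$, the design gives $|I(u)\cap I(v)|\le b$. Therefore
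$$d(u,v)=|I(u)\setminus I(v)|+|I(v)\setminus I(u)|\ge r_u+r_v. \tag{3}$$

Consider the following balls, counted with multiplicity:
$$B(u,i)=\{x\in V: d(u,x)<i\},\qquad u\in U,\quad i=1,\dots,r_u.$$
There are $\sum_u r_u\ge N-b|U|$ of them. By (3), balls with different centres are disjoint, and $B(u,i)\cap U=\{u\}$. In particular, every ball $B$ has $c(B)\ge\tau$.

We claim that at most $d(x,y)$ balls contain exactly one end of an edge $xy$.

- Suppose all balls that contain $x$ or $y$ have the same centre $u$. Then at most $|d(u,x)-d(u,y)|\le d(x,y)$ of them contain exactly one of $x$ and $y$.

- Otherwise, by disjointness, there are distinct $u,v\in U$ such that $x$ lies in exactly $r_u-d(u,x)$ balls, all centred at $u$, and $y$ lies in exactly $r_v-d(v,y)$ balls, all centred at $v$. By (3), the total is at most $d(u,v)-d(u,x)-d(v,y)\le d(x,y)$.

Multiplying the claim by $w(xy)$ and summing over the edges gives
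$$\tau\,\bigl(N-b|U|\bigr)\le\sum_{u,i}c\bigl(B(u,i)\bigr)\le\sum_{xy\in E}w(xy)\,d(x,y)=\sum_jc(X_j).$$
This proves (2). ∎

**Proof of Theorem 1(a).**

*Cost.* By Lemma 5, each round deletes at least a $b/L$ fraction of $U$. After $r$ rounds, $|U|\le k\,e^{-rb/L}$. So the loop ends within $\lceil (L/b)\ln k\rceil$ rounds, and the number of calls is at most
$$\Bigl\lceil \frac Lb\ln k\Bigr\rceil\cdot\bigl(L+\lceil\log k\rceil+1\bigr). \tag{4}$$
With the design of Lemma 3, this is $O(\log^4k)$. Apart from building the design, the additional time is $O(m)$ per call.

Each network is undirected and has at most $n+2$ vertices and $O(m)$ edges. Each edge weight is an input weight or $\tau/2$, where $\tau\le\sum_e w(e)$. Thus polynomially bounded weights stay polynomially bounded, even if parallel edges are merged. For integer inputs, doubling all weights in a network makes them integers.

*Correctness.* Every recorded set splits a subset of $T$, so it splits $T$. Let $S^*$ be a minimum Steiner cut, and suppose that no recorded set is optimal. Then $c(S^*)<\tau$ in every round. Initially $S^*$ splits $U=T$, so by Lemma 4 it splits $U$ after every round. This is impossible, because the loop ends with $|U|\le1$. ∎

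This completes the proof of the theorem of Ding and Li.

## 5. Reducing the number of calls to $O(\log^2k)$

The analysis works for any design. By (4), Theorem 1(b) follows from the next lemma. The construction is the standard concatenation [F] of a Reed–Solomon code with a greedy code [G]. We do not optimize the constants.

**Lemma 6.** *An $(L,b)$-design with $b=O(\log k)$ and $L=O(b)$ can be built in $O(k\log^2k)$ time.*

*Proof.* Let $h=\lceil\log k\rceil$, and choose a prime $p$ with $6h\le p\le12h$. Put
$$q=2^{12},\qquad \ell=\lceil\log p\rceil,\qquad g=\lceil h/\log p\rceil,\qquad b=2g\ell.$$
Then $p^g\ge k$, $\;6g\le p$, and $b\le 4h+4\log p=O(\log k)$.

First choose words $z_0,\dots,z_{p-1}\in\{1,\dots,q\}^\ell$ greedily, so that any two agree in at most $\ell/6$ positions. A chosen word rules out at most
$$2^\ell q^{5\ell/6}=2^{-\ell}q^\ell$$
words, as one sees by choosing the set of agreeing positions and then the remaining letters. Since $p\le2^\ell$, fewer than $p$ chosen words cannot rule out all $q^\ell$ words. So the greedy choice succeeds. As $q^\ell\le(2p)^{12}$, exhaustive search takes $(\log k)^{O(1)}$ time.

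Number the terminals from $0$ to $k-1$. Let $P_u$ be the polynomial over $\mathbb F_p$ whose $g$ coefficients are the base-$p$ digits of $u$. Assign to $u$ the concatenated word
$$z_{P_u(0)}\,z_{P_u(1)}\cdots z_{P_u(6g-1)},$$
which has length $6g\ell=3b$. Two distinct polynomials agree at fewer than $g$ points. So the words of two distinct terminals agree in at most $g\ell+6g\cdot\ell/6=b$ positions.

For each position and each letter, take the set of terminals whose word has that letter in that position. This gives $L=3qb$ sets. Each terminal lies in exactly $3b$ of them, and two distinct terminals lie together in at most $b$. Evaluating the polynomials and listing the sets takes $O(k\log^2k)$ time. ∎
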